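\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pfaffian equations and the mirror formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the hypersurface in the mirror formula by a differential equation
$\theta=0$, where $\theta$ is a 1-form with values in an ample line bundle. The
virtual numbers of solutions are local Gromov-Witten invariants, so in genus
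zero they obey a mirror formula. Our main result turns this into an actual
count. For a very general 1-form on $\PP^n$ with values in $\OO(k)$, where
$k\ge3$ and $n\ge200k^2$, the rational solutions of every degree form an
irreducible family of the expected dimension. The generating function for the
numbers of these curves meeting general linear spaces is the Legendre transform
of the local Gromov-Witten potential.
\end{abstract}

\maketitle

A rational curve $f:C\to X$ lies on a hypersurface $\{F=0\}$ if the section
$f^*F$ vanishes. Gathmann \cite{Ga} derived the mirror formula by imposing this
condition one Taylor coefficient at a time. In this paper we ask for the
rational curves that satisfy a \emph{differential} equation instead. Let $X$ be
a smooth complex projective variety and $L$ an ample line bundle. A
\emph{Pfaffian equation} is a section $\theta\in H^0(X,\Omega_X\otimes L)$, and
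a \emph{solution} is a map $f:C\to X$ with $f^*\theta=0$. No integrability is
assumed.

It is easy to count solutions virtually. By Serre duality the virtual numbers
are, up to sign, the Gromov-Witten invariants of the total space of $L^{-1}$.
The real question is what these numbers mean, and here there are two
difficulties that do not occur for hypersurfaces. First, a union of two
solutions can in general not be smoothed to a solution. So trees of curves form
components of the moduli space, of the same dimension as the component that we
are interested in. Secondly, $\theta$ usually has zeros, and unions of many
curves through a zero form families of arbitrarily large excess dimension. This
obstructs the usual way of bounding dimensions by induction over the boundary.

To state the result, let $X=\PP^n$ and $L=\OO(k)$, let $H$ be the hyperplane
class, and set
\[ \iota=n+1-k,\qquad \delta_d=\iota d+n-2. \]
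For $t\in H^*(\PP^n)$ let $\Phi(t)$ be the genus zero potential of the total
space of $\OO(-k)$, where the terms of degree $0$ are omitted and those of
degree $d$ are multiplied by $(-1)^{kd-1}q^d$. We write $(\ ,\ )$ for the
Poincar\'e pairing of $\PP^n$ and $\nabla$ for the corresponding gradient.

\begin{theorem}\label{main}
Let $k\ge3$ and $n\ge200k^2$, and let $\theta\in H^0(\PP^n,\Omega(k))$ be very
general. Then the following holds for all $d\ge1$.
\begin{enumerate}
\item The space of solutions $\PP^1\to\PP^n$ of degree $d$, up to
reparametrization, is irreducible and reduced of dimension $\delta_d$.
\item Let $c_1,\dots,c_m\in\{2,\dots,n\}$ with $\sum(c_i-1)=\delta_d$. The
number of irreducible rational curves of degree $d$ that satisfy $\theta=0$ and
meet general linear spaces of codimensions $c_1,\dots,c_m$ is the coefficient of
$q^d$ in $\partial_{H^{c_1}}\cdots\partial_{H^{c_m}}\Psi(0)$, where the power
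series $\Psi$ is determined by
\begin{equation}\label{legendre}
\Psi(t+\nabla\Phi)=\Phi(t)+\tfrac12(\nabla\Phi,\nabla\Phi).
\end{equation}
\end{enumerate}
\end{theorem}

The conditions on $\theta$ are explicit, see definition \ref{regular}. So is the
series $\Phi$. Its 1-point descendant invariants are given by the mirror formula
\[ I^\theta_d=\frac{\prod_{i=1}^{kd-1}(kH+i)}{\prod_{i=1}^d(H+i)^{n+1}}, \]
and all its coefficients follow from those of degree $1$ by a quadratic
recursion. For instance, exactly $(k-2)\,((k-1)!)^2$ smooth conics satisfy
$\theta=0$, pass through two general points, and meet a general linear space of
codimension $n-2k+3$.

Let us compare this with earlier work. For hypersurfaces, statements like (1)
were proved by Harris, Roth and Starr \cite{HRS} and by Riedl and Yang \cite{RY}
using bend and break, and by Browning and Vishe \cite{BV} and Browning and Sawin
\cite{BS} using the circle method. For Pfaffian equations the case that has been
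studied is the contact form on an odd-dimensional projective space, where $k=2$.
It is homogeneous and has no zeros. Its spaces of rational solutions were
described in \cite{Lo} and \cite{KL}. Levcovitz and Vainsencher \cite{LV},
Amorim \cite{A} and Muratore \cite{M1} computed virtual numbers as Euler numbers
of the bundle that we use below, and Muratore \cite{M2} separated the
irreducible curves from the others by a stratification by graphs. Equation
(\ref{legendre}) is a closed form of such a separation. We know of no previous
result on dimensions or enumerativity in all degrees for $k\ge3$.

The main work lies in part (1). An obstruction to deforming a solution is a
linear form on a space of binary forms. We show that it is either supported on a
short subscheme of $\PP^1$, where it can be analyzed locally, or that it occurs
only in very large codimension. This dichotomy is borrowed from the major and
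minor arcs of \cite{BV} and \cite{BS}, but we use no exponential sums. The bound
$200k^2$ is surely far from optimal, and we do not reach the whole range $k\le
n$. Some restriction is necessary, see example \ref{plane}.

Section \ref{sec-virtual} contains the virtual theory for arbitrary $X$, which
we deduce from the quantum Riemann-Roch theorem. In section \ref{sec-trees} we
derive (\ref{legendre}) from three properties of the spaces of irreducible
solutions, and in section \ref{sec-dim} we prove these properties. Section
\ref{sec-examples} gives examples. Two elementary lemmas are deferred to the
appendix.

\section{The virtual numbers}\label{sec-virtual}

Let $\theta\in H^0(X,\Omega_X\otimes L)$ with $L$ ample. We also write $L$ for
$c_1(L)$, and $H^*(X)$ for the even cohomology. Sums over $\beta$ run over the
non-zero effective curve classes. Let $\pi$ and $f$ be the universal curve and
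map over $\bar M_{g,m}(X,\beta)$. The bundle $f^*L^{-1}$ has no sections on the
fibers of $\pi$. So by Serre duality
\[ E:=\pi_*(\omega_\pi\otimes f^*L)=(R^1\pi_*f^*L^{-1})^\vee \]
is a vector bundle of rank $L\cdot\beta+g-1$, and $f^*\theta$ is a section of
it.

\begin{definition}
The space of solutions $\bar M^\theta_{g,m}(\beta)$ is the zero scheme of this
section. Its virtual class is the localized Euler class of $E$, applied to
$[\bar M_{g,m}(X,\beta)]^{virt}$.
\end{definition}

The image of this class in $\bar M_{g,m}(X,\beta)$ is $(-1)^{L\cdot\beta+g-1}$
times the virtual class for the total space of $L^{-1}$. In contrast to the case
of hypersurfaces, the description by an Euler class is valid in every genus.
From now on we take $g=0$ and drop it from the notation. Following \cite{Ga}, we
set
\[ I^X_\beta=ev_*\Big(\frac{[\bar M_1(X,\beta)]^{virt}}{1-\psi}\Big),\qquad
   I^\theta_\beta=ev_*\Big(\frac{[\bar M^\theta_1(\beta)]^{virt}}{1-\psi}\Big).
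\]
The potential is
\[ \Phi(t)=\sum_{\beta}\sum_{m\ge0}\frac{q^\beta}{m!}
   \int_{[\bar M^\theta_m(\beta)]^{virt}}ev_1^*t\cdots ev_m^*t. \]
For $X=\PP^n$ this is the series of the introduction.

\begin{proposition}[Mirror formula]\label{mirror}
Assume that $-K_X-L$ is nef. Let $a_\beta$ be the $H^0$-component of
$I^X_\beta$, and set
\[ G=\sum_{(K_X+L)\cdot\beta=0}(L\cdot\beta-1)!\;a_\beta\,q^\beta,\qquad
   \tilde q^\beta=q^\beta\exp((L\cdot\beta)G). \]
Then
\[ \sum_\beta\prod_{i=1}^{L\cdot\beta-1}(L+i)\cdot I^X_\beta\,q^\beta
   =\sum_{j\ge1}\frac{L^{j-1}G^j}{j!}
   +\exp(LG)\sum_\beta I^\theta_\beta\,\tilde q^\beta. \]
\end{proposition}

\begin{proof}
Let $\CC^*$ act on the fibers of $L^{-1}$ with weight $\kappa$, and put
$\ell=L-\kappa$. Twist the Gromov-Witten theory of $X$ by the inverse
equivariant Euler class of $L^{-1}$, and replace $q^\beta$ by
$(-1)^{L\cdot\beta}q^\beta$. Let $J_\beta(z)=ev_*([\bar
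M_1(X,\beta)]^{virt}/z(z-\psi))$ and
\[ I=1+\sum_\beta\prod_{i=0}^{L\cdot\beta-1}(\ell+iz)\cdot J_\beta(z)\,q^\beta.
\]
The quantum Riemann-Roch theorem \cite{CG}, in the form of \cite{CCIT} theorem
4.6, says that if $I=1+\tau/z+O(z^{-2})$, then $I$ is the twisted $J$-function
at the point $\tau$. By homogeneity, the $H^{2j}$-component of $J_\beta$ is a
multiple of $z^{K_X\cdot\beta-j}$. As $-K_X-L$ is nef, $I$ has the required form
with $\tau=\ell G$. The twisted pairing is $-\int_Xab/\ell$. So the string and
divisor equations give
\[ I|_{z=1}=\exp(\ell G)\Big(1+\ell\sum_\beta
   I^\theta_\beta(\kappa)\,\tilde q^\beta\Big), \]
where $I^\theta_\beta(\kappa)$ is defined with the equivariant Euler class of
$E$. Now subtract $1$, divide by $\ell$, which is not a zero divisor in
$H^*(X)[\kappa]$, and set $\kappa=0$.
\end{proof}

\begin{remark}\label{wdvv}
The twisted quantum product is polynomial in $\kappa$ as well. Setting
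$\kappa=0$ shows that
\[ a*b=a\cdot b+L\cdot\nabla\partial_a\partial_b\Phi \]
is associative. Let $X=\PP^n$ and $L=\OO(k)$, and denote the virtual numbers by
$\langle\cdots\rangle_d$. For classes $a,b,c$ of positive degree, the equation
$(a*H)*b=a*(H*b)$ expresses
\[ \langle aH,b,c,\dots\rangle_d-\langle a,Hb,c,\dots\rangle_d
   +d\langle a,bc,\dots\rangle_d-d\langle b,ac,\dots\rangle_d \]
by invariants of lower degree. As in \cite{KM}, this reduces all invariants to
those with at most two insertions of codimension at least $2$. These vanish
unless $\delta_d\le2n-2$, that is, $\iota d\le n$. So for $2k\le n+1$ the series
$\Phi$ is determined by its part of degree $1$. That part is Schubert calculus:
on the Grassmannian of lines the Euler class of $E$ is
$\prod_{i=1}^{k-1}(i\alpha+(k-i)\alpha')$, with $\alpha,\alpha'$ the Chern roots
of the dual tautological bundle.
\end{remark}

\section{Removing the reducible curves}\label{sec-trees}

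In this section $X=\PP^n$ with $n\ge3$, $L=\OO(k)$, and $\theta$ has finitely
many zeros. Set $\epsilon(x)=1$ if $\theta$ vanishes at $x$, and $\epsilon(x)=0$
otherwise. For tangent vectors $a,b\in\ker\theta_x$, the condition
$d\theta(a,b)\ne0$ does not depend on the local trivialization of $L$.

Let $M^\theta_m(d)\subset\bar M^\theta_m(d)$ be the open part where the domain
is irreducible, and let $Z_m(d)$ be its closure. Every component of $\bar
M^\theta_m(d)$ has dimension at least $\delta_d+m$. We consider the following
properties.
\begin{enumerate}
\item[(P1)] For all $d$ and $x$, the fiber $M^\theta_1(d)_x$ of the evaluation
map has dimension at most $\iota d-1+\epsilon(x)$.
\item[(P2)] For all $d$, the space $M^\theta_0(d)$ is generically reduced.
\item[(P3)] For all $d,d'$ and general $x$, the general members of any two
components of $M^\theta_1(d)_x$ and $M^\theta_1(d')_x$ have tangent vectors
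$a,b$ at their marked points with $d\theta(a,b)\ne0$.
\end{enumerate}
By (P1), $M^\theta_m(d)$ is a local complete intersection of dimension
$\delta_d+m$. The next lemma explains why trees cannot be smoothed.

\begin{lemma}\label{node}
Let $f:C\to\PP^n$ be a solution, and let $a,b$ be the derivatives of $f$ along
the two branches at a node. If $d\theta(a,b)\ne0$, then near $f$ the scheme
$\bar M^\theta_m(d)$ is contained in the smooth boundary divisor along which
this node persists.
\end{lemma}

\begin{proof}
Let $R$ be the completed local ring of $\bar M_m(\PP^n,d)$ at $f$. Near the node
the universal curve has the ring $R[[u,v]]/(uv-s)$, where $s\in R$ is the
equation of the divisor. In affine coordinates the universal map is
$x_0+\sum_{j\ge1}a_ju^j+\sum_{j\ge1}b_jv^j$. We have
$f^*\theta=\varphi\,du/u$ with $\varphi=\theta((u\partial_u-v\partial_v)f)$, and
there is a unique expansion
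\[ \varphi=\varphi_0+\sum_{j\ge1}\varphi_ju^j+\sum_{j\ge1}\varphi_{-j}v^j,
   \qquad\varphi_j\in R. \]
All $\varphi_j$ vanish on $\bar M^\theta_m(d)$. The coefficient $\varphi_0$
comes from the monomials $(uv)^j$ in the Taylor expansion of $\varphi$. There is
no constant term, and the coefficient of $uv$ is $d\theta_{x_0}(b_1,a_1)$. Hence
$\varphi_0$ is $s$ times a unit.
\end{proof}

Call a solution \emph{ordinary} if it has no contracted components, avoids the
zeros of $\theta$, and satisfies $d\theta(a,b)\ne0$ at every node. By lemma
\ref{node} this is an open condition on $\bar M^\theta_m(d)$.

\begin{lemma}\label{count}
Assume \textup{(P1)} and \textup{(P3)}. The locus of ordinary solutions in $\bar
M^\theta_m(d)$ has dimension at most $\delta_d+m$. The image of its complement
in $(\PP^n)^m$ has dimension less than $\delta_d+m$.
\end{lemma}

\begin{proof}
The evaluation map does not see the moduli of the contracted components. So we
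only count the parameters for the other components and their special points,
building up the curve from a root. A root of degree $e$ has $\delta_e$
parameters. Each further component of degree $e$ is joined, directly or through
a contracted subcurve, to a point $y$ of an earlier one. By (P1) it adds at most
\begin{itemize}
\item $1+(\iota e-1)$ parameters if $y$ is a new point that does not map to a
zero,
\item $\iota e$ parameters if $y$ is one of the finitely many points mapping to
a zero,
\item $\iota e-1$ parameters if $y$ has been used before and does not map to a
zero.
\end{itemize}
In the same way a marked point adds at most one parameter, and none if it lies
over a point that has been used before. The total is at most $\delta_d+m$.

If the curve meets a zero, choose a root through this zero. It has at most
$\iota e<\delta_e$ parameters. If the curve meets no zero but has a contracted
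component, then by stability some point $y$ is used twice, and we lose a
parameter. In the remaining case there is a node with $d\theta(a,b)=0$ between
components of degrees $e$ and $e'$, and we take this pair as the root. Such
pairs have fewer than $n+(\iota e-1)+(\iota e'-1)=\delta_{e+e'}$ parameters. This
follows from (P3) if the node maps to a general point, and from (P1) otherwise.
\end{proof}

\begin{proposition}\label{trees}
Assume \textup{(P1)--(P3)}. Then
\[ \Psi(t)=\sum_{d\ge1}\sum_{m\ge0}\frac{q^d}{m!}
   \int_{[Z_m(d)]}ev_1^*t\cdots ev_m^*t \]
satisfies \textup{(\ref{legendre})}, and statement \textup{(2)} of theorem
\ref{main} holds.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a tree with $m$ labelled legs, whose vertices $v$ carry degrees
$d_v>0$ with sum $d$, and let $m_v$ be the valence of $v$. Intersect
$\prod_v[Z_{m_v}(d_v)]$ with the diagonal of $\PP^n\times\PP^n$ for each edge,
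glue the curves, and divide by $|\Aut\Gamma|$. This gives a class $z_\Gamma$ of
dimension $\delta_d+m$ on $\bar M^\theta_m(d)$.

On the ordinary locus the virtual class is the fundamental class, by lemma
\ref{count}. By lemma \ref{node} this locus is, as a stack, the disjoint union
of open subsets of the fiber products of the $M^\theta_{m_v}(d_v)$, divided by
$\Aut\Gamma$. The same lemma shows that a point of $Z_{m_v}(d_v)$ with reducible
domain is not ordinary. The spaces $M^\theta_{m_v}(d_v)$ are Cohen-Macaulay, and
on the ordinary locus their fiber products have the expected dimension. So
$\sum_\Gamma z_\Gamma$ restricts to the fundamental class too. The difference
$[\bar M^\theta_m(d)]^{virt}-\sum_\Gamma z_\Gamma$ is therefore supported on the
non-ordinary locus, and by lemma \ref{count} its push-forward to $(\PP^n)^m$ is
zero. Thus $\Phi$ is the sum over trees with vertex function $\Psi$, and
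(\ref{legendre}) follows from lemma \ref{tree-lemma}. It determines $\Psi$
because $\nabla\Phi$ is divisible by $q$.

Now apply Kleiman's transversality theorem \cite{Kl} to the linear spaces. By
(P2) the incidence conditions cut out finitely many reduced points of $Z_m(d)$,
and they lie in $M^\theta_m(d)$. None of them is a multiple cover, since covers
of curves of degree $e<d$ have an image of dimension at most $\delta_e+m$ in
$(\PP^n)^m$. Finally, a linear space of codimension $c\ge2$ meets a given curve
under $c-1$ conditions, and it takes more conditions to meet it twice or at a
singular point. So each curve that we count determines its marked points.
\end{proof}

\section{The space of irreducible solutions}\label{sec-dim}

Now let $k\ge3$ and $n\ge200k^2$. We regard $\theta$ as a 1-form
$\sum\theta_i\,dx_i$ on $W=\CC^{n+1}$ whose coefficients are homogeneous of
degree $k-1$. It satisfies
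\begin{equation}\label{euler}
\theta_x(x)=0,\qquad d\theta_x(x,\,\cdot\,)=k\,\theta_x.
\end{equation}
For $x\ne0$ define forms $h_j$ of degree $j$ on $W$ by
$\theta_{x+za}(a)=\sum_{j=1}^{k-1}h_j(a)z^{j-1}$. If $\theta_x=0$, then
$B_x(a,b)=(\partial_a\theta)_x(b)$ is a bilinear form on $W/\CC x$. We write
$\Crit(F)$ for the critical locus of a polynomial $F$.

\begin{definition}\label{regular}
We call $\theta$ \emph{regular} if the following holds for all $x\ne0$.
\begin{enumerate}
\item[(R1)] If $\theta_x=0$, then $iB_x+\mu B_x^T$ is non-degenerate for all
integers $i\ge1$ and $\mu\ge0$.
\item[(R2)] The rank of $d\theta_x$ is at least $n/2+1$.
\item[(R3)] $\codim\Crit(h_j)\ge n/2$ for $2\le j\le k-1$.
\end{enumerate}
\end{definition}

A very general $\theta$ is regular by lemma \ref{generic}, and we assume
regularity from now on. By the case $\mu=0$ of (R1), the zeros of $\theta$ in
$\PP^n$ are finitely many reduced points.

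Let $S_d$ be the space of polynomials in $z$ of degree at most $d$, which we
also regard as binary forms of degree $d$. By (\ref{euler}),
$\Theta(f)=\theta_f(f')$ defines an $SL_2$-equivariant map
\[ \Theta:W\otimes S_d\to S_{kd-2}, \]
and $\Theta(uf)=u^k\Theta(f)$ for any polynomial $u$. Its differential at $f$ is
the first order operator
\begin{equation}\label{differential}
D_f(y)=(\theta_f(y))'+d\theta_f(y,f').
\end{equation}
For $x\ne0$ let $V_d(x)$ be the affine space of all $f$ with $f(0)=x$, which has
dimension $(n+1)d$, and let $Q_d(x)\subset V_d(x)$ be the scheme $\Theta(f)=0$.
If $\theta_x=0$ the constant term of $\Theta$ vanishes on $V_d(x)$. So $Q_d(x)$
is given by $kd-1-\epsilon(x)$ equations. Our goal is to show that their
differentials are independent outside a small set. We need three lemmas. The
first one will suffice in low degrees.

\begin{lemma}\label{low}
Let $\lambda\in S_{kd-2}^\vee$ with $\lambda(z^e)\ne0$ for some $e\ge1$. Then the
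critical locus of $\lambda\circ\Theta$ on $V_d(x)$ has codimension at least
$n/2$.
\end{lemma}

\begin{proof}
Take $e$ maximal. Write $\lambda\Theta(x+g)=F_1+\dots+F_k$, with $F_j$
homogeneous of degree $j$ in $g\in W\otimes zS_{d-1}$. The codimension of the
critical locus of a polynomial is at least that for its leading form. For a form
of degree at least $2$, it is at least that for its restriction to a linear
subspace.

Assume first that $e\ge k$, so that $d\ge2$. Then $F_k(zg)=\lambda'\Theta(g)$ for
$g\in W\otimes S_{d-1}$, where $\lambda'=\lambda(z^k\,\cdot\,)\ne0$. The closure
of the $SL_2$-orbit of $[\lambda']$ contains the unique closed orbit, and hence
the evaluation at $z=0$. By semicontinuity we may replace $\lambda'$ by this
evaluation. The form becomes $\theta_{g(0)}(g'(0))$. Its critical points satisfy
$\theta_{g(0)}=0$, which is a condition of codimension at least $n$.

Now assume that $e<k$, and put $j=\min(e+1,k-1)\ge2$. The part of degree $i$ of
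$\Theta(x+g)$ is divisible by $z^{i-1}$, and for $i=k$ by $z^k$. So $F_i=0$ for
$i>j$. For $a\in W$ and $\varphi\in zS_{d-1}$ we have
\[ F_j(a\varphi)=\lambda(\varphi^{j-1}\varphi')\,h_j(a). \]
If $e=j-1$, the scalar factor is non-zero for $\varphi=z$. Otherwise $e=j=k-1$
and $d\ge2$, and it is non-zero for $\varphi=z+cz^2$ with $c$ general. We
conclude by (R3).
\end{proof}

In high degrees we need a codimension that grows linearly with $d$. For
$\nu\in S_N^\vee$ let $\rho(\nu)$ be the least degree of a non-zero binary form
all of whose multiples in $S_N$ are killed by $\nu$. By Sylvester's theorem (see
\cite{IK} section 1.3), the pairing $S_i\times S_{N-i}\to\CC$ defined by $\nu$ has
rank $\min(i+1,N-i+1,\rho(\nu))$.

\begin{lemma}\label{high}
Let $d\ge8k$ and $s=\lfloor d/(8k)\rfloor$. Let $\lambda\in S_{kd-2}^\vee$, and
let $u$ be a binary form of degree $M\le d/4$ such that
$\nu=\lambda(u\,\cdot\,)$ has $\rho(\nu)>d/4$. Then the cone
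\[ C_{\lambda,u}=\{f\in W\otimes S_d:\ \lambda(D_f(uy))=0
   \text{ for all }y\in W\otimes S_{d-M}\} \]
has codimension at least $ns/2$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put
\[ a=(k-1)(d-s),\qquad b=(2k-2)s-2,\qquad c=d-M-(k-1)s. \]
Then $a+b+c=kd-2-M$ and $b<d/4<c$. So the pairing $S_{a+b}\times S_c\to\CC$
defined by $\nu$ has rank at least $b+1$, and its kernel $K\subset S_{a+b}$ has
dimension at most $a$. Choose $z_0\in\CC$ at which the Wronskian of $K$ is
non-zero, and let $w=z-z_0$. Then no non-zero element of $K$ is divisible by
$w^a$.

Every component of $C_{\lambda,u}$ contains the origin. It therefore suffices to
prove the bound for the intersection of $C_{\lambda,u}$ with the linear subspace
of all $f=w^{d-s}g$, where $g\in W\otimes S_s$.

\emph{Step 2.} Let $f=w^{d-s}g$ lie in $C_{\lambda,u}$. For two standard basis
vectors $e_i,e_j$ of $W$ consider
\[ v=\theta_j(g)\,e_i-\theta_i(g)\,e_j\ \in W\otimes S_{(k-1)s}. \]
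We have $\theta_g(v)=0$, and so $d\theta_g(v,g)=0$ by (\ref{euler}). Thus on
multiples of $v$ the operator (\ref{differential}) has order zero:
\[ D_f(u\varphi v)=u\varphi\,w^a\,d\theta_g(v,g')\qquad
   \text{for all }\varphi\in S_c. \]
The polynomial $d\theta_g(v,g')=d\theta_g(v,g'-sg/z)$ has degree at most
$(k-2)s+(k-1)s+(s-2)=b$. Hence $w^a\,d\theta_g(v,g')$ lies in $K$, and so it is
zero. As $i$ and $j$ were arbitrary, this means that
\begin{equation}\label{characteristic}
\theta_g\wedge d\theta_g(g',\,\cdot\,)=0.
\end{equation}

\emph{Step 3.} If $\theta_g$ vanishes identically, then $g$ is a polynomial
multiple of one of finitely many vectors, or $g=0$. This has codimension at
least $n(s+1)$. Otherwise $\theta_{g(z_1)}\ne0$ for some $z_1$ in a fixed set of
$(k-1)s+1$ points. Write $g=\sum g_i(z-z_1)^i$. For $1\le i\le s$, the coefficient
of $(z-z_1)^{i-1}$ in (\ref{characteristic}) expresses $\theta_{g_0}\wedge
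d\theta_{g_0}(g_i,\,\cdot\,)$ in terms of $g_0,\dots,g_{i-1}$. By (R2) these are at
least $n/2$ independent linear conditions on $g_i$. In total we get codimension
at least $ns/2$.
\end{proof}

The linear forms that are not covered by this lemma only involve jets at a few
points. They are handled by the following local statement.

\begin{lemma}\label{local}
Let $f\in W[[z]]$ with $f(0)\ne0$, and assume that $\theta_f$ vanishes to order
$\mu<\infty$. Then $D_f(z^iW[[z]])\supset z^{i+\mu-1}\CC[[z]]$ for all $i\ge1$.
\end{lemma}

\begin{proof}
By successive approximation it is enough to find, for each $i\ge1$, a vector $b$
such that $D_f(bz^i)$ has order exactly $i+\mu-1$. If $\mu=0$, the coefficient of
$z^{i-1}$ is $i\,\theta_{f(0)}(b)$. If $\mu>0$, then $x=f(0)$ is a reduced zero of
$\theta$. After multiplying $f$ by a unit we have $f=x+az^\mu+\cdots$ with
$a\notin\CC x$. Then
\[ D_f(bz^i)=\big(iB_x(a,b)+\mu B_x(b,a)\big)z^{i+\mu-1}+\cdots, \]
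and we apply (R1).
\end{proof}

\begin{proposition}\label{dimension}
For all $d\ge1$ and $x\ne0$, the scheme $Q_d(x)$ is normal and irreducible of
dimension $\iota d+1+\epsilon(x)$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset Q_d(x)$ be the locus where the differentials of the
$kd-1-\epsilon(x)$ equations are dependent. We show by induction on $d$ that
\begin{equation}\label{goal}
\dim\Sigma\le\iota d-1,
\end{equation}
that is, that $\Sigma$ has codimension at least $kd+1$ in $V_d(x)$. It follows
that $Q_d(x)$ is a complete intersection of the stated dimension which is smooth
in codimension one, and hence normal. It is connected, since $f(z)\mapsto f(cz)$
contracts it to a point as $c\to0$. So it is irreducible.

\emph{Step 1: low degrees.} Let $d<48k$. If $\theta_x\ne0$, the constant term of
$\Theta$ is a non-zero linear function on $V_d(x)$, and otherwise it is not among
the equations. So every point of $\Sigma$ is a critical point of
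$\lambda\circ\Theta$ for some $\lambda$ as in lemma \ref{low}. Hence $\Sigma$ has
codimension at least $n/2-(kd-2)$. This is at least $kd+1$, as $2kd<96k^2<n/2$.
From now on let $d\ge48k$.

\emph{Step 2: base points.} If $f\in Q_d(x)$ has base points on $\PP^1$, then
$f=ug$ for a form $u$ of degree $j\ge1$ with $u(0)=1$, where $g\in Q_{d-j}(x)$ or
$g=x$. By induction these $f$ depend on at most $j+\iota(d-j)+2\le\iota d-1$
parameters. We discard them, so that $f$ is a morphism of degree $d$.

\emph{Step 3: many passages through the zeros.} For $p\in\PP^1$ let $\mu_p$ be the
order of vanishing of $\theta_f$. Define the divisors
\[ A=\max(\mu_0,1)\cdot[0]+\sum_{p\ne0}\mu_p[p],\qquad
   A'=\sum_{\mu_p>0}(2\mu_p-1)[p], \]
and let $M=\deg A$. On each connected component of the scheme $A$, the map $f$
is a scalar function times one of finitely many vectors. As $f(0)=x$, the pair
$(A,f|_A)$ depends on at most $2(M-1)$ parameters. The same count applies to
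subdivisors of $A$ that contain $0$. If $M>d/4$, take such a subdivisor of degree
$\lfloor d/4\rfloor+1$. We see that these $f$ lie in a set of codimension at least
$(n-1)\lfloor d/4\rfloor\ge kd+1$ in $V_d(x)$. So we may assume that $M\le d/4$.

\emph{Step 4: non-local obstructions.} The pairs $(\lambda,u)$ of lemma
\ref{high} depend, up to scalars, on at most $kd-2+d/4$ parameters. So the union
of the cones $C_{\lambda,u}$ meets $V_d(x)$ in codimension at least
\[ ns/2-(n+1)-(kd-2+d/4). \]
Since $s\ge6$, we have $s/2-1\ge s/3\ge d/(28k)$, and so $n(s/2-1)\ge7kd$. The
codimension is therefore at least $kd+1$, and we may assume that $f$ lies in none
of these cones.

\emph{Step 5: local obstructions.} Let $u$ be an equation of $A$. We claim that
\begin{equation}\label{restricted}
D_f:W\otimes uS_{d-M}\to S_{kd-2}
\end{equation}
has corank at most $\deg A'$. Let $\lambda$ kill its image. By step 4 we have
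$\rho(\lambda(u\,\cdot\,))\le d/4$. So there is a divisor $T\ge A$ of degree at
most $d/2$ such that $\lambda$ kills every form that vanishes on $T$. Let $h\in
S_{kd-2}$ vanish on $A'$. At each point $p$ of $T$, lemma \ref{local} gives a
formal solution of $D_f(y_p)=h$ that vanishes to order at least $\max(\mu_p,1)$.
As $\deg2T\le d$, there is a $y\in W\otimes S_d$ that agrees with all $y_p$ on
$2T$. Then $y$ is divisible by $u$, and $D_f(y)-h$ vanishes on $T$. Hence
$\lambda(h)=0$, which proves the claim.

If $M=1$, then $\deg A'=\epsilon(x)$, and the claim says that $f\notin\Sigma$. If
$M\ge2$, the kernel of (\ref{restricted}) is the tangent space to the locus in
$Q_d(x)$ with given restriction to $A$. Since $\deg A'\le2M-1$, these $f$ depend
on at most
\begin{gather*}
2(M-1)+(n+1)(d+1-M)-(kd-1)+(2M-1)\\
=\iota d+2-(n-3)(M-1)\le\iota d-1
\end{gather*}
parameters. This proves (\ref{goal}).
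\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The morphisms form an open subset of $Q_d(x)$. It is not empty, as it contains
the covers of the lines in $Q_1(x)$. Its quotient by the two-dimensional group
$\Aut(\PP^1,0)$ is $M^\theta_1(d)_x$. So proposition \ref{dimension} gives (P1).
In particular every component of $M^\theta_1(d)$ dominates $\PP^n$. As the fibers
are irreducible and reduced, $M^\theta_1(d)$ is irreducible and generically
reduced. Being a local complete intersection, it is reduced. The same then holds
for $M^\theta_0(d)$, which gives (P2) and statement (1).

To prove (P3), let $\theta_x\ne0$. The vectors $a$ with $x+az\in Q_1(x)$ form a set
of codimension $k-1$ in $W$. By (R2), an isotropic subspace for $d\theta_x$ has
codimension more than $n/4>k-1$. So there are two such vectors with
$d\theta_x(a,b)\ne0$. Since $Q_1(x)\subset Q_d(x)$, the function
$d\theta_x(f'(0),\tilde f'(0))$ is not identically zero on the irreducible variety
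$Q_d(x)\times Q_{d'}(x)$. This is (P3), and statement (2) follows from proposition
\ref{trees}.
\end{proof}

\section{Examples}\label{sec-examples}

\begin{example}[Conics]
Take $\theta$ as in theorem \ref{main}. We have $G=0$ and
$I^X_d=\prod_{i=1}^d(H+i)^{-n-1}$, so proposition \ref{mirror} gives the formula
for $I^\theta_d$ in the introduction. The solution lines through a general point
are cut out by forms of degrees $1,\dots,k-1$, hence $\langle
H^n,H^\iota\rangle_1=(k-1)!$. At $t=0$ this gives
\[ H*H^n=k!\,qH^k,\qquad H*H^\iota=H^{\iota+1}+k!\,qH, \]
while $H*H^j=H^{j+1}$ for $j<\iota$. Let $c=n-2k+3$. Multiplying $H^n$ by $H$ a
total of $c$ times, we find that the coefficient of $q^2H$ in $H^c*H^n$ is
$(k!)^2$. Thus
\[ \langle H^n,H^n,H^c\rangle_2=k\,((k-1)!)^2. \]
Pairs of lines contribute $2\langle H^n,H^c,H^{k-1}\rangle_1\langle
H^n,H^\iota\rangle_1=2\,((k-1)!)^2$. This leaves $(k-2)\,((k-1)!)^2$ smooth conics.
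\end{example}

\begin{example}[Contact curves]
Let $n=2r+1\ge3$, $k=2$ and $\theta=\sum_{i=0}^r(x_i\,dy_i-y_i\,dx_i)$. This case is
not covered by theorem \ref{main}, but we can check (P1)--(P3) directly, using
Wronskians as in \cite{Lo} and \cite{KL}. The map $(x,y)\mapsto xy'-yx'$ from
linearly independent pairs in $S_d$ to $S_{2d-2}\setminus0$ is an $SL_2$-bundle
over the punctured cone over the Grassmannian, followed by a finite surjection.
So it is flat and generically smooth. Hence the solutions for which all pairs
$(x_i,y_i)$ are independent form a flat scheme over
$\{(w_i):w_i\ne0,\ \sum w_i=0\}$ with smooth general fiber. A general symplectic
transformation moves any non-constant solution into this set. This proves (P2),
and (P1) follows because the symplectic group is transitive on $\PP^n$. The
stabilizer of a point is connected and transitive on the directions in
$\ker\theta$, which gives (P3).

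So proposition \ref{trees} applies. For $\PP^3$, let a subscript $i$ denote the
derivative in the direction $H^i$. The associativity of remark \ref{wdvv} includes
the equations
\begin{align*}
\Phi_{233}&=2(\Phi_{113}\Phi_{133}+\Phi_{123}^2-\Phi_{111}\Phi_{333}
  -\Phi_{112}\Phi_{233}),\\
\Phi_{222}-2\Phi_{123}&=2(2\Phi_{112}\Phi_{123}+\Phi_{122}^2-\Phi_{111}\Phi_{223}
  -\Phi_{112}\Phi_{222}-\Phi_{113}\Phi_{122}).
\end{align*}
They determine $\Phi$ from the fact that one contact line meets a general point
and a general line. The table lists the numbers for $a$ points and $2d+1-2a$
lines. Each entry gives the virtual number, followed by the number of irreducible
curves obtained from (\ref{legendre}).
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$d$&$a=0$&$a=1$&$a=2$&$a=3$&$a=4$\\ \hline
1&2; 2&1; 1&&&\\
2&40; 0&8; 0&2; 0&&\\
3&4160; 1080&512; 132&72; 18&12; 3&\\
4&1089024; 145664&96512; 12800&9408; 1216&1024; 128&128; 16\\ \hline
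\end{tabular}
\end{center}
The virtual numbers for $a=0$ agree with those found by other methods in
\cite{LV} and \cite{A}.
\end{example}

\begin{example}[The plane]\label{plane}
Let $X=\PP^2$ and $k=3$, so that $\theta$ corresponds to a vector field. Here the
mirror transformation is non-trivial, with $G=\sum_d(3d-1)!\,q^d/(d!)^3$. Let $N_d$
be the virtual number of solutions of degree $d$, and let $G_1$ be the coefficient
of $H$ on the left hand side of proposition \ref{mirror}. Then
\[ G_1=\tfrac32G^2+\sum_{d\ge1}d\,N_d\,q^d\exp(3dG). \]
Up to a factor $3$ this is the equation in example 2.2 of \cite{Ga}. So the
numbers $3dN_d=9,\frac{135}4,244,\dots$ are Gathmann's invariants of curves with
maximal contact to a cubic, in accordance with \cite{GGR}. But the only algebraic
solutions for a very general vector field are three lines. So theorem \ref{main}
does not hold for arbitrary $n$ and $k$.
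\end{example}

\appendix
\section{Proof of two elementary lemmas}

\begin{lemma}\label{tree-lemma}
Let $\Psi(t)$ be a power series divisible by $q$ on a vector space with a
non-degenerate symmetric form. To a tree $\Gamma$ assign a weight by placing the
$j$-th derivative of $\Psi$ at each vertex of valence $j$, contracting along the
edges, and dividing by $|\Aut\Gamma|$. Then the sum $\Phi(t)$ of all these weights
satisfies \textup{(\ref{legendre})}.
\end{lemma}

\begin{proof}
The vector $R=\nabla\Phi$ is the sum over all trees with one additional open
half-edge. A tree with a distinguished vertex consists of this vertex and an
unordered set of such trees attached to it. So the sum over trees with a
distinguished vertex is $\Psi(t+R)$. Likewise, the sum over trees with a
distinguished edge is $\frac12(R,R)$. Every tree has one more vertex than it has
edges, and so $\Phi=\Psi(t+R)-\frac12(R,R)$.
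\end{proof}

\begin{lemma}\label{generic}
If $k\ge3$ and $n\ge200k^2$, then a very general $\theta\in H^0(\PP^n,\Omega(k))$
is regular.
\end{lemma}

\begin{proof}
As $\Omega(2)$ is globally generated, the sections of $\Omega(k)$ generate all
$(k-2)$-jets. So in an affine chart $\CC^n$ centered at $x$, the Taylor
coefficients of $\theta$ up to order $k-2\ge1$ can be prescribed freely.

The variety of pairs $(\theta,x)$ with $\theta_x=0$ is irreducible and has the same
dimension as $H^0(\Omega(k))$. For given $i$ and $\mu$, condition (R1) fails on a
proper closed subset of it. Hence (R1) holds for very general $\theta$.

For (R2) and (R3) it suffices to show that, for fixed $x$, they fail in codimension
greater than $n$. We may restrict $d\theta_x$ and the $h_j$ to $\CC^n$, where each of
them is arbitrary. Skew forms of corank at least $c$ have codimension $\binom c2$,
and quadratic forms of corank at least $c$ have codimension $\binom{c+1}2$. Now let
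$j\ge3$. A form of degree $j$ whose critical locus has dimension at least $c$ has a
family of dimension at least $c^2$ of $c$-tuples of linearly independent critical
points. A given $c$-tuple imposes $cn$ independent conditions on the form, and the
tuples depend on $cn$ parameters. So these forms have codimension at least $c^2$.
In all cases $c\ge n/2-1$, and the codimension is greater than $n$.
\end{proof}

\end{document}
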